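\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{{B^n}}
\newcommand{\sn}{{\mathbb S}^{n-1}}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\gln}{\operatorname{GL}(n)}
\newcommand{\san}{\operatorname{SA}(n)}
\newcommand{\hls}{\operatorname{S}_\alpha}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\title[Stability of affine HLS inequalities]{Sharp stability of affine Hardy--Littlewood--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine Hardy--Littlewood--Sobolev inequality of Haddad and Ludwig is strengthened by a remainder term for all $0<\alpha<n$. Its deficit is shown to be comparable, from above and below, to a squared Hellinger distance to the extremal functions. Remainder terms of optimal order are also obtained for a larger affine functional, which corresponds to the sharp weak Young inequality. For this functional, quadratic stability in $L^{2n/(n+\alpha)}$ holds precisely if $\alpha\ge2$, and the exact logarithmic loss is found for $\alpha<2$.
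\end{abstract}

\maketitle

\section{Introduction}

Haddad and Ludwig \cite{HL} proved an affine strengthening of Lieb's sharp Hardy--Littlewood--Sobolev (HLS) inequality \cite{Lieb}. For $0<\alpha<n$, $p=2n/(n+\alpha)$, and non-negative $f\in L^p(\R^n)$, it reads
\begin{equation}\label{eq_HL}
\gamma_{n,\alpha}\|f\|_p^2\ge n\omega_n^{1-\frac\alpha n}|\hls f|^{\frac\alpha n}\ge\int_{\R^n}\int_{\R^n}\frac{f(x)f(y)}{|x-y|^{n-\alpha}}\d x\d y .
\end{equation}
Here $\gamma_{n,\alpha}$ is Lieb's constant and $\omega_n=|\B|$ is the volume of the unit ball. With $f^-(x)=f(-x)$, the star-shaped set $\hls(f,g)$ has the radial function given by
\[
\rho_{\hls(f,g)}(\xi)^\alpha=\int_0^\infty t^{\alpha-1}(f^-*g)(t\xi)\d t,\qquad \xi\in\sn,
\]
and $\hls f=\hls(f,f)$. The extremal functions of norm one for the first inequality form the set
\[
\cM=\big\{\lambda\,(1+|\phi(\cdot-x_0)|^2)^{-\frac{n+\alpha}2}:\ \phi\in\gln,\ x_0\in\R^n\big\},
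\]
where $\lambda=\lambda(\phi)>0$ normalizes the $L^p$ norm. Lin, Zhou, and Lan \cite{LZL} extended \eqref{eq_HL} to two functions and general exponents. We write
\[
\cA(f,g)=n\omega_n^{1-\frac\alpha n}|\hls(f,g)|^{\frac\alpha n},\qquad
\cI(f,g)=\int_{\R^n}\int_{\R^n}\frac{f(x)g(y)}{|x-y|^{n-\alpha}}\d x\d y .
\]

Bianchi and Egnell \cite{BE} showed that the deficit in the Sobolev inequality controls the squared distance to the extremal functions. For the Euclidean HLS inequality, such an estimate is due to Carlen \cite{Carlen}, building on \cite{CFW}, and explicit constants were found by Chen, Lu, and Tang \cite{CLT}. Affine results of this strength are recent. The affine $L^p$ Sobolev inequality was treated by Fan, Li, and Zhang \cite{FLZ2} and by Frank, Li, and Yang \cite{FLY}, and a two-sided estimate for the affine fractional $L^2$ Sobolev inequality of order $0<s<1$ was proved in \cite{FLZ}. The work closest to ours is that of Wei and Wu \cite{WW}. They maximize $\cA(f,f)$ under the constraint $\int(f^{p-\eps}+f^{p+\eps})=2$, which removes the dilation invariance, and prove quadratic stability for each small $\eps>0$. Their stability constants are $O(\eps^2)$, so that no remainder term for \eqref{eq_HL} is left in the limit.

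Our first result determines the deficit in the affine HLS inequality itself, up to constant factors.

\begin{theorem}\label{thm_main}
Let $0<\alpha<n$ and $p=2n/(n+\alpha)$. There are $\kappa,C>0$, depending only on $n$ and $\alpha$, such that
\[
\kappa\,\Delta(f,g)\le\gamma_{n,\alpha}-\cA(f,g)\le C\,\Delta(f,g)
\]
for all non-negative $f,g$ with $\|f\|_p=\|g\|_p=1$, where
\[
\Delta(f,g)=\inf_{h_1\in\cM}\big(\|f^{p/2}-h_1^{p/2}\|_2^2+\|g^{p/2}-h_1^{p/2}\|_2^2\big).
\]
\end{theorem}

\noindent
Since $p<2$, the Hellinger distance $\|f^{p/2}-h_1^{p/2}\|_2$ dominates the $L^p$ distance. So \eqref{eq_HL} improves to
\begin{equation}\label{eq_BE}
\gamma_{n,\alpha}\|f\|_p^2\ge n\omega_n^{1-\frac\alpha n}|\hls f|^{\frac\alpha n}+\kappa\inf_{\lambda\ge0,\ h_1\in\cM}\|f-\lambda h_1\|_p^2
\end{equation}
for some $\kappa>0$. The power $2$ of the distance is optimal.

The functional $\cA$ can also be replaced by a larger affine invariant one. Set
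\[
\cW(f,g)=\frac n\alpha\,\omega_n^{1-\frac\alpha n}\int_0^\infty|\{f^-*g>t\}|^{\frac\alpha n}\d t .
\]
Then $\cI(f,g)\le\cA(f,g)\le\cW(f,g)\le\gamma_{n,\alpha}\|f\|_p\|g\|_p$. The last inequality is a restatement of the known sharp weak Young inequality \cite[Section 4.3]{LL}. We find its stability modulus, which changes at $\alpha=2$.

\begin{theorem}\label{thm_weak}
Let $0<\alpha<n$ and $p=2n/(n+\alpha)$. For non-negative $f,g$ with $\|f\|_p=\|g\|_p=1$ and $\delta=1-\cW(f,g)/\gamma_{n,\alpha}$,
\begin{equation}\label{eq_weak}
\inf\big(\|f-h_1\|_p^2+\|g-h_2\|_p^2\big)\le C
\begin{cases}
\delta&\text{for }\alpha\ge2,\\
\delta\,\big(\log (e/\delta)\big)^{\alpha/n}&\text{for }\alpha<2,
\end{cases}
\end{equation}
where $C=C(n,\alpha)$ and the infimum is over all $h_1,h_2\in\cM$ that are translates of each other. For all $n$ and $\alpha$, the opposite inequality holds, with another positive constant, along a sequence of pairs with $\delta\to0^+$. For $n\ge2$, these pairs can be chosen with $f=g$.
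\end{theorem}

\noindent
The right side of \eqref{eq_weak} is read as $0$ for $\delta=0$.

Theorem \ref{thm_main} is derived from a comparison of the affine and the Euclidean deficit. It holds for all admissible exponents, including those for which no formula for the extremal functions is known, and it strengthens the inequality from \cite{LZL} for $0<\alpha<n$.

\begin{theorem}\label{thm_comp}
Let $0<\alpha<n$ and $p,r>1$ with $1/p+1/r=1+\alpha/n$, and let $\gamma$ be the best constant in $\cI(f,g)\le\gamma\|f\|_p\|g\|_r$. There is $C=C(n,\alpha,p)$ such that
\[
\gamma-\cA(f,g)\le\inf_{\phi\in\sln}\big(\gamma-\cI(f\circ\phi,g\circ\phi)\big)\le C\big(\gamma-\cA(f,g)\big)
\]
for all non-negative $f,g$ with $\|f\|_p=\|g\|_r=1$.
\end{theorem}

The proofs in \cite{FLZ,WW} expand the affine energy to second order. We use instead that the deficit in the Riesz rearrangement inequality is non-negative and additive in the radial profiles of the three functions. This allows us to keep the level sets and to pass to Gaussian profiles of any widths. Equal widths are handled by Christ's sharpened Young inequality \cite{ChristY}, and unequal widths by the stability of the logarithmic Sobolev inequality due to Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL}. A related theorem of Christ \cite{ChristRS} was used in \cite{WW} to obtain an affine normalization. Our constants are not explicit, and the range $\alpha>n$ is not considered.

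The Gaussian estimates are in Section \ref{sec_gauss}. Theorems \ref{thm_comp} and \ref{thm_main} are proved in Section \ref{sec_affine}, and Theorem \ref{thm_weak} in Sections \ref{sec_weak} and \ref{sec_sharp}.

\section{Preliminaries}

We fix notation and state the known results that will be used. The numbers $p,r,\gamma$ are as in Theorem \ref{thm_comp}. Whenever $\cM$ is involved, $p=r=2n/(n+\alpha)$ and $\gamma=\gamma_{n,\alpha}$. The letters $\kappa$ and $C$ denote positive constants that depend only on $n,\alpha,p$ and may change from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. The exponent conjugate to $q$ is $q'$.

\subsection{Symmetrization and kernels}
Let $k_0(z)=|z|^{\alpha-n}$ and
\[
T(f,g,k)=\int_{\R^n}\int_{\R^n}f(x)g(y)k(y-x)\d x\d y=\int_{\R^n}k\,(f^-*g)\d z .
\]
The symmetric decreasing rearrangement of $f\ge0$ is denoted by $f^\star$. A radial function is also regarded as a function of $t=|x|$. Rearrangement does not increase $L^2$ distances, and the Riesz rearrangement inequality states that $T(f,g,k)\le T(f^\star,g^\star,k^\star)$; see \cite[Chapter 3]{LL}. Hence
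\begin{equation}\label{eq_wy}
\df(f,g,k):=1-T(f,g,k)/\gamma\ge0\qquad\text{if }\|f\|_p=\|g\|_r=1\text{ and }k^\star\le k_0 .
\end{equation}

For a star-shaped set $K$ with gauge function $\|\cdot\|_K=1/\rho_K$, polar coordinates give
\begin{equation}\label{eq_polar}
T(f,g,\|\cdot\|_K^{\alpha-n})=\int_{\sn}\rho_K^{n-\alpha}\rho_{\hls(f,g)}^\alpha\d\xi .
\end{equation}
As observed in \cite{HL}, H\"older's inequality now shows that $\cA(f,g)$ is the supremum of \eqref{eq_polar} over all $K$ with $|K|=\omega_n$, and that it is attained at a dilate of $\hls(f,g)$. These kernels have rearrangement $k_0$. By the layer cake formula and \cite[Chapter 2, Section 2]{BS},
\[
\cW(f,g)=\int_{\R^n}k_0\,(f^-*g)^\star\d z=\sup\{T(f,g,k):k\ge0,\ k^\star\le k_0\}.
\]
It follows that $\cI\le\cA\le\cW\le\gamma\|f\|_p\|g\|_r$. The functionals $\cA$, $\cW$, and $\sup_{\phi\in\sln}\cI(f\circ\phi,g\circ\phi)$ are suprema of uniformly bounded bilinear forms. So they are continuous on non-negative pairs in $L^p\times L^r$.

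\subsection{H\"older's inequality}
For non-negative functions on a measure space, set
\[
H_q(f,\tilde f)=\|f^{q/2}-\tilde f^{q/2}\|_2 .
\]
Part (b) of the next lemma is due to Aldaz \cite{Aldaz}.

\begin{lemma}\label{lem_holder}
Let $1<q<\infty$ and $f,\tilde f,U\ge0$ with $\|f\|_q=\|\tilde f\|_q=1$ and $\|U\|_{q'}\le1$. Set $\eps=1-\int fU$.
\begin{enumerate}
\item[(a)] $1-\int\tilde fU\le2\eps+C_0H_q(f,\tilde f)^2$, where $C_0$ depends only on an upper bound for $q$.
\item[(b)] $\|f^{q/2}-U^{q'/2}\|_2^2\le\max\{q,q'\}\,\eps$.
\item[(c)] If $q\le2$, then $\frac13\|f-\tilde f\|_q\le H_q(f,\tilde f)\le\sqrt{q'\eps}+q'\|U-\tilde f^{q-1}\|_{q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\ge0$, we have
\[
|2x-y|^q-2x^q+y^q\le C_0(x^{q/2}-y^{q/2})^2 .
\]
Indeed, we may assume that $\max\{x,y\}=1$, and then $|x^{q/2}-y^{q/2}|\ge|x-y|/2$. The left side is bounded, and for $|x-y|\le1/4$ it is a second difference of $t^q$ on $[1/2,5/4]$. Integrating, we get $\int(2f-\tilde f)U\le\|2f-\tilde f\|_q\le1+C_0H_q(f,\tilde f)^2$, which is (a).

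For $\theta=1/\max\{q,q'\}$ and $X,Y\ge0$, the arithmetic-geometric mean inequality gives
\[
\theta X+(1-\theta)Y-\theta(\sqrt X-\sqrt Y)^2=2\theta\sqrt{XY}+(1-2\theta)Y\ge X^\theta Y^{1-\theta}.
\]
We take $f^q$ and $U^{q'}$ for $X$ and $Y$, in the order for which the right side is $fU$, and integrate. This gives (b).

For (c), put $V=\tilde f^{q-1}$. By the mean value theorem,
\begin{align*}
|f-\tilde f|&\le\tfrac2q\,|f^{q/2}-\tilde f^{q/2}|\max\{f,\tilde f\}^{1-q/2},\\
|U^{q'/2}-\tilde f^{q/2}|&\le\tfrac{q'}2\,|U-V|\max\{U,V\}^{q'/2-1}.
\end{align*}
Now apply H\"older's inequality and (b).
\end{proof}

By \eqref{eq_wy} and two applications of (a),
\begin{equation}\label{eq_replace}
\df(\tilde f,\tilde g,k)\lesssim\df(f,g,k)+H_p(f,\tilde f)^2+H_r(g,\tilde g)^2
\end{equation}
whenever $k^\star\le k_0$ and the four functions are non-negative and of norm one.

\subsection{Three stability theorems}
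Let $\cM_0\subset\cM$ consist of the functions for which $\phi$ is a multiple of the identity. These are Lieb's extremal functions, and $k_0*h_1=\gamma h_1^{p-1}$ for $h_1\in\cM_0$. We write $h$ for the one with $\phi=\mathrm{id}$ and $x_0=0$. In Theorems \ref{thm_CLT} and \ref{thm_LSI}, the comparison functions have been normalized, which affects only the constants.

\begin{theorem}[Carlen \cite{Carlen}; Chen, Lu, and Tang \cite{CLT}]\label{thm_CLT}
For $f\ge0$ with $\|f\|_p=1$,
\[
\inf_{h_1\in\cM_0}\|f-h_1\|_p^2\lesssim\df(f,f,k_0).
\]
\end{theorem}

Let $q_1,q_2,q_3>1$ with $\sum1/q_i=2$. The sharp Young inequality of Beckner and of Brascamp and Lieb \cite[Theorem 4.2]{LL} says that $T(u_1,u_2,u_3)/\prod\|u_i\|_{q_i}$ is maximal for $u_i(x)=e^{-\lambda q_i'|x|^2}$, where $\lambda>0$ is arbitrary. Let $Y_n$ be the maximum for $q_1=q_2=q_3=3/2$. By a Gaussian we mean a function $\lambda e^{-|\phi(x-x_0)|^2}$ with $\lambda>0$ and $\phi\in\gln$. We need the following special case of \cite{ChristY}; see also \cite[Section 20]{ChristHY}.

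\begin{theorem}[Christ]\label{thm_christ}
Let $u_1,u_2,u_3\ge0$ have norm one in $L^{3/2}(\R^n)$, and let $\eps>0$. If $T(u_1,u_2,u_3)\ge(1-\eps)Y_n$, then there are Gaussians $G_i$ with $\|u_i-G_i\|_{3/2}^2\lesssim\eps$ for $i=1,2,3$.
\end{theorem}

Let $\mu$ be the standard Gaussian measure on $\R^n$ and $e_y(x)=e^{x\cdot y-|y|^2/2}$.

\begin{theorem}[Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL}]\label{thm_LSI}
For non-negative $u\in W^{1,2}(\mu)$ with $\int u^2\d\mu=1$,
\[
\inf_{y\in\R^n}\|u-e_y^{1/2}\|_{L^2(\mu)}^2\lesssim\mathcal L(u):=\int_{\R^n}\big(2|\nabla u|^2-u^2\log u^2\big)\d\mu .
\]
\end{theorem}

Let $N_sG(x)=\int G(e^{-s}x+\sqrt{1-e^{-2s}}\,z)\d\mu(z)$ be the Ornstein--Uhlenbeck semigroup. For $q>1$ and $q_s=1+(q-1)e^{2s}$, Nelson's theorem says that $N_s$ is a contraction from $L^q(\mu)$ to $L^{q_s}(\mu)$. Gross \cite{Gross} proved this by showing that $\Phi(s)=\|N_sG\|_{L^{q_s}(\mu)}$ satisfies
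\begin{equation}\label{eq_gross}
-(\log\Phi)'(s)=\frac{2(q_s-1)}{q_s^2}\,\mathcal L\big((N_sG/\Phi(s))^{q_s/2}\big).
\end{equation}
We use this identity only for smooth positive $G$ that are constant outside a compact set.

\section{Radius Functions and Gaussian Profiles}\label{sec_gauss}

A \emph{radius function} is a measurable $a:\R^n\to[0,\infty)$ with $|\{a<t\}|=\omega_nt^n$ for all $t>0$. One example is the gauge function of a star body of volume $\omega_n$. Another is $|A|:x\mapsto|Ax|$, where $A$ belongs to the group $\san$ of affine maps of determinant one.

We call $f$ \emph{regular} if it is the convolution of a Gaussian with a non-zero, non-negative, bounded function of compact support. By density and continuity, it suffices to prove \eqref{eq_weak} and Theorem \ref{thm_comp} for regular $f$ and $g$. In this case, $\hls(f,g)$ is a star body. Moreover, each $F\in\{f,g,f^-*g\}$ is positive, real analytic, and tends to $0$ at infinity, so its level sets are null sets. Therefore $a(x)=(|\{F>F(x)\}|/\omega_n)^{1/n}$ is a radius function and $F=F^\star(a)$. We call it the radius function of $F$.

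A \emph{profile} is a non-increasing function on $(0,\infty)$ with limit $0$ at infinity. We write $\varphi\succeq\psi$ if $\varphi-\psi$ is a profile. Given radius functions $a,b,c$ and profiles $\varphi_i$, set
\[
D(\varphi_1,\varphi_2,\varphi_3)=T(\varphi_1,\varphi_2,\varphi_3)-T(\varphi_1(a),\varphi_2(b),\varphi_3(c)),
\]
provided that the first term, in which the profiles are read as radial functions, is finite. By the Riesz rearrangement inequality, $D\ge0$. As $D$ is additive in each argument, it is monotone with respect to $\succeq$ in each argument.

For integers $j\ge0$, define
\[
E_j(t)=e^{-t^2/4^j},\qquad d_j(a,b)=2^{-\frac{jn}2}\|E_j(a)-E_j(b)\|_2,\qquad\zeta_j(a)=\inf_{A\in\san}d_j(a,|A|).
\]
Note that $d_j\lesssim1$. Since $E_j=E_{j+1}^4$, we also have $d_j\lesssim d_{j+1}$.

\begin{lemma}\label{lem_equal}
For radius functions $a,b,c$ and $j\ge0$,
\[
\zeta_j(a)^2+\zeta_j(b)^2+\zeta_j(c)^2\lesssim2^{-2jn}D(E_j,E_j,E_j).
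\]
\end{lemma}

\begin{proof}
Replacing $a$ by $2^{-j}a(2^j\cdot)$, and likewise $b$ and $c$, we reduce to $j=0$. We estimate $\zeta_0(c)$, the other two cases being the same. Let $\eps>D(E_0,E_0,E_0)$. We may assume that $\eps$ is small.

Let $u_1,u_2,u_3$ be $E_0(a),E_0(b),E_0(c)$, normalized in $L^{3/2}$. Then $T(u_1,u_2,u_3)\ge(1-C\eps)Y_n$, and $U=u_1^-*u_2/Y_n$ satisfies $1-C\eps\le\int u_3U\le\|U\|_3\le1$. By Theorem \ref{thm_christ} and Young's inequality, $\|U-G_1^-*G_2/Y_n\|_3^2\lesssim\eps$. So there is a Gaussian $V$ with $\|V\|_3=1$ and $\|U-V\|_3^2\lesssim\eps$. Lemma \ref{lem_holder}(c) gives $H_{3/2}(u_3,V^2)^2\lesssim\eps$, that is,
\[
\big\|e^{-\frac34c^2}-\lambda^{\frac n2}e^{-\frac34\lambda^2|A|^2}\big\|_2^2\lesssim\eps
\]
for some $\lambda>0$ and $A\in\san$. Rearranging both functions and composing with $A$, we obtain the same estimate with $|A|$ in place of $c$. Thus $\|e^{-\frac34c^2}-e^{-\frac34|A|^2}\|_2^2\lesssim\eps$. Since $t^{4/3}$ is Lipschitz on $[0,1]$, it follows that $d_0(c,|A|)^2\lesssim\eps$.
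\end{proof}

For Gaussians of different widths, the dependence on the ratio of the widths matters. We obtain it by inserting Theorem \ref{thm_LSI} into Gross's argument. In the next lemma, all norms refer to $\mu$.

\begin{lemma}\label{lem_hyper}
Let $0<\tau\le1$, $q=(2+\tau)/(1+\tau)$, and $s_0=\log(1+\tau)$. If $F,G\ge0$ satisfy $\|F\|_q=\|G\|_q=1$ and $\int F\,N_{s_0}G\d\mu>1-\eps$, then there is $y\in\R^n$ with
\[
H_q(F,e_y^{1/q})^2\lesssim\eps/\tau,
\]
where the constant does not depend on $\tau$.
\end{lemma}

\begin{proof}
We may assume that $\eps\le1/2$ and, by approximation, that \eqref{eq_gross} applies to $G$. We have $3/2\le q<2$, $q_{s_0/2}=2$, $q_{s_0}=q'$, and $s_0\approx\tau$. The function $\Phi$ is non-increasing, $\Phi(0)=1$, and $\Phi(s_0)>1-\eps$. By the mean value theorem, there is $s\in(0,s_0/2)$ for which \eqref{eq_gross} is at most $4\eps/s_0$. Since $q_s\le2$, Theorem \ref{thm_LSI} and the first inequality in Lemma \ref{lem_holder}(c) provide $z\in\R^n$ with
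\[
\|N_sG-e_z^{1/q_s}\|_{q_s}\le\eps+\|N_sG/\Phi(s)-e_z^{1/q_s}\|_{q_s}\lesssim\sqrt{\eps/\tau}.
\]
A direct calculation gives $N_{s_0-s}(e_z^{1/q_s})=e_y^{1/q'}$ for $y=q'e^{s-s_0}z/q_s$. So Nelson's theorem yields $\|N_{s_0}G-e_y^{1/q'}\|_{q'}^2\lesssim\eps/\tau$. The second inequality in Lemma \ref{lem_holder}(c), with $U=N_{s_0}G$, completes the proof.
\end{proof}

\begin{lemma}\label{lem_unequal}
For radius functions $a,b,c$ and $0\le i\le j$,
\[
4^{i-j}\inf_{x_0\in\R^n}d_j(b,|\cdot-x_0|)^2\lesssim2^{-(i+j)n}D(E_i,E_j,E_j)+d_{i+1}(a,|\cdot|)^2 .
\]
\end{lemma}

\begin{proof}
Let $\eps$ be larger than the right side. Put $\tau=4^{i-j}$, and take $q$ and $s_0$ from Lemma \ref{lem_hyper}. The radial triple $(E_i,E_j,E_j)$ is extremal in Young's inequality for the exponents $(m,q,q)$ with $m=1+\tau/2$, and $T(E_i,E_j,E_j)\approx2^{(i+j)n}$. Since $E_i^{m/2}=E_{i+1}^{2m}$, the $H_m$ distance between the $L^m$ normalizations of $E_i(a)$ and $E_i$ is at most $Cd_{i+1}(a,|\cdot|)$. Lemma \ref{lem_holder}(a), whose constant is uniform for $m\le3/2$, gives
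\begin{equation}\label{eq_ratio}
\frac{T(E_i,E_j(b),E_j(c))}{T(E_i,E_j,E_j)}>1-C\eps .
\end{equation}

Let $\lambda=2^j/\sqrt{2q}$, $\tilde b=b(\lambda\,\cdot)/\lambda$, and $\tilde c=c(\lambda\,\cdot)/\lambda$. The functions
\[
F=e^{(|\cdot|^2-\tilde b^2)/(2q)},\qquad G=e^{(|\cdot|^2-\tilde c^2)/(2q)}
\]
have norm one in $L^q(\mu)$. By the definition of $N_{s_0}$, the integral $\int F\,N_{s_0}G\d\mu$ is a constant multiple of
\[
\int_{\R^n}\int_{\R^n}F(y)G(z)\exp\Big(-\frac{\tau^{-1}|y-z|^2+|y|^2+|z|^2}{2q}\Big)\d y\d z .
\]
The constant is determined by the case $F=G=1$, so the integral equals the left side of \eqref{eq_ratio}. Lemma \ref{lem_hyper} now gives $y\in\R^n$ with
\[
\int_{\R^n}\big(e^{-\tilde b(x)^2/4}-e^{-|x-y|^2/4}\big)^2\d x\lesssim\eps/\tau .
\]
Raising both functions to the power $2/q\in[1,4/3]$ and scaling back, we obtain $d_j(b,|\cdot-\lambda y|)^2\lesssim\eps/\tau$.
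\end{proof}

The affine map in the definition of $\zeta_j$ depends on $j$. The following lemma passes to a single map.

\begin{lemma}\label{lem_chain}
Let $w_0=1$ and $0<w_{j+1}\le\frac34w_j$ for $j\ge0$. For a radius function $a$ and $A\in\san$,
\[
\sum_{j\ge0}w_j\,d_j(a,|A|)^2\lesssim d_0(a,|A|)^2+\sum_{j\ge1}w_j\,\zeta_j(a)^2 .
\]
\end{lemma}

\begin{proof}
For $A',A''\in\san$, write $|A'x|^2+|A''x|^2=|\phi(x-x_0)|^2+m$ with $\phi\in\gln$ and $m\ge0$. Then $2^{-jn}\int E_j(|A'|)E_j(|A''|)=e^{-m/4^j}\int e^{-|\phi x|^2}\d x$. Hence $d_j(|A'|,|A''|)$ is non-increasing in $j$. For $A_0=A$ and arbitrary $A_1,\dots,A_j\in\san$, we get
\[
d_j(a,|A|)\le d_j(a,|A_j|)+\sum_{i<j}d_i(|A_i|,|A_{i+1}|)\lesssim\sum_{i\le j}d_i(a,|A_i|),
\]
where we used $d_i\lesssim d_{i+1}$. With $t_0=d_0(a,|A|)$ and $t_i=\sqrt{w_i}\,\zeta_i(a)$ for $i\ge1$, it follows that $\sqrt{w_j}\,d_j(a,|A|)\lesssim\sum_{i\le j}(3/4)^{(j-i)/2}t_i$. Convolution with a summable sequence is bounded on $\ell^2$, which gives the result.
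\end{proof}

\section{Stability of Affine HLS Inequalities}\label{sec_affine}

We start with two lemmas on the Euclidean kernel. The first shows that powers of Riesz potentials dominate a Gaussian profile.

\begin{lemma}\label{lem_profile}
Let $m,\kappa_0>0$, and let $g=g^\star$ satisfy $\|g\|_r=1$ and $g(1)\ge\kappa_0$. Then $U=k_0*g$ satisfies $U(1)\ge\kappa$ and $U^m\succeq\kappa E_0$, where $\kappa$ may also depend on $m$ and $\kappa_0$. The same holds with $p$ in place of $r$.
\end{lemma}

\begin{proof}
Let $V_\rho=k_0*1_{\rho\B}$. Then $V_1(t)\approx(1+t)^{\alpha-n}$. For $t\ne1$, the divergence theorem and the mean value theorem give
\begin{align*}
-V_1'(t)&=\int_{\sn\cap\{\xi_1>0\}}\xi_1\Big((1+t^2-2t\xi_1)^{\frac{\alpha-n}2}-(1+t^2+2t\xi_1)^{\frac{\alpha-n}2}\Big)\d\xi\\
&\gtrsim t(1+t)^{\alpha-n-2}.
\end{align*}
As $V_\rho(t)=\rho^\alpha V_1(t/\rho)$, we obtain $-V_\rho'\gtrsim t(\rho+t)^{-2}V_\rho$ for $t\neq\rho$.

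Since $g(t)\le(\omega_nt^n)^{-1/r}$, there is $1\le M\lesssim1$ with $g(M)\le\kappa_0/2$. Let $g_2=\min\{g,g(M)\}$, $g_1=g-g_2$, and $U_i=k_0*g_i$. Both $U_1$ and $U_2$ are profiles. We have $U_2\le U_2(0)\lesssim1$ because $\alpha<n/r$, and $U_1\ge\kappa_0V_1/2\gtrsim(1+t)^{-n}$. In particular, $U(1)\gtrsim1$ and $U\lesssim(1+t)^nU_1$. By the layer cake formula, $U_1$ is a positive superposition of functions $V_\rho$ with $\rho\le M$. So, almost everywhere,
\[
-U'\ge-U_1'\gtrsim t(1+t)^{-2}U_1\gtrsim t(1+t)^{-n-2}U .
\]
Hence $-(U^m)'\gtrsim t(1+t)^{-nm-n-2}\gtrsim-E_0'$ almost everywhere. Since $U^m$ is a profile, this implies $U^m\succeq\kappa E_0$.
\end{proof}

\begin{lemma}\label{lem_euclid}
Let $p=r$. For non-negative $f,g$ of norm one,
\[
\inf_{h_1\in\cM_0}\big(H_p(f,h_1)^2+H_p(g,h_1)^2\big)\lesssim\df(f,g,k_0).
\]
\end{lemma}

\begin{proof}
Let $\delta>\df(f,g,k_0)$. The kernel $k_0$ is positive definite, so $\cI(f,g)^2\le\gamma\,\cI(g,g)$ and $\df(g,g,k_0)\le2\delta$. Theorem \ref{thm_CLT} gives $h_1\in\cM_0$ with $\|g-h_1\|_p^2\lesssim\delta$. For $U=k_0*g/\gamma$, the HLS inequality yields $\|U-h_1^{p-1}\|_{p'}\le\|g-h_1\|_p$. By Lemma \ref{lem_holder}(c), $\|f-h_1\|_p^2\lesssim H_p(f,h_1)^2\lesssim\delta$. Repeating the last step with $f$ and $g$ interchanged, we get $H_p(g,h_1)^2\lesssim\delta$.
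\end{proof}

\subsection{Proof of Theorem \ref{thm_comp}}
The first inequality holds because $\cI\le\cA$ and $\cA$ is $\sln$ invariant. For the second, let $f,g$ be regular with radius functions $a,b$. Let $K$ be the dilate of $\hls(f,g)$ of volume $\omega_n$, and set $c=\|\cdot\|_K$ and $k=k_0(c)$. Let $\delta>\df(f,g,k)=1-\cA(f,g)/\gamma$. We may assume that $\delta\le1/2$.

First, we change the profiles of $f$ and $g$. The Riesz rearrangement inequality shows that $U=k_0*g^\star$ satisfies
\[
\gamma(1-\delta)\le\int f^\star U\le\|U\|_{p'}\le\gamma .
\]
By O'Neil's inequality $\|k_0*g\|_{p'}\lesssim\|g\|_{L^{r,p'}}$ for Lorentz spaces \cite{ONeil},
\[
\|U\|_{p'}^{p'}\lesssim\int_0^\infty\big(t^{n/r}g^\star(t)\big)^{p'}\,\frac{\mathrm dt}t\lesssim\sup_{t>0}\big(t^{n/r}g^\star(t)\big)^{p'-r},
\]
where $p'>r$. So, as in \cite{Lieb}, a simultaneous norm-preserving dilation of $f$ and $g$ gives $g^\star(1)\gtrsim1$. Define
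\[
\varphi=(U/\|U\|_{p'})^{p'-1},\qquad\tilde U=k_0*\varphi,\qquad\psi=(\tilde U/\|\tilde U\|_{r'})^{r'-1}.
\]
Then $\|\varphi\|_p=\|\psi\|_r=1$ and $\gamma(1-\delta)\le\|U\|_{p'}=\int g^\star\tilde U\le\|\tilde U\|_{r'}\le\gamma$. By Lemma \ref{lem_holder}(b),
\[
H_p(f,\varphi(a))^2+H_r(g,\psi(b))^2=H_p(f^\star,\varphi)^2+H_r(g^\star,\psi)^2\lesssim\delta .
\]
Lemma \ref{lem_profile}, applied to $g^\star$ and then to $\varphi$, gives $\varphi\succeq\kappa E_0$ and $\psi\succeq\kappa E_0$. Also $k_0\succeq\kappa E_0$. By the monotonicity of $D$ and \eqref{eq_replace},
\[
D(E_0,E_0,E_0)\lesssim D(\varphi,\psi,k_0)\le\gamma\,\df(\varphi(a),\psi(b),k)\lesssim\delta .
\]

Second, we show that $K$ is close to a centered ellipsoid. By Lemma \ref{lem_equal}, $\zeta_0(c)^2\lesssim\delta$. After replacing $f,g,K$ by $f\circ\phi$, $g\circ\phi$, $\phi^{-1}K$ for a suitable $\phi\in\sln$, we therefore have $\|u-v\|_2^2\lesssim\delta$, where $u=e^{-\|\cdot\|_K^2}$ and $v=e^{-|\cdot-z_0|^2}$ for some $z_0\in\R^n$. Since $u(2z)=u(z)^4$,
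\[
2^{-n}\|e^{-|\cdot|^2}-v\|_2^2=\|v(2\,\cdot)-v^4\|_2^2\lesssim\|u-v\|_2^2\lesssim\delta .
\]
Let $\sigma$ be the uniform probability measure on $\sn$. Using polar coordinates and $2\rho^2/(1+\rho^2)\le\rho$, we obtain
\begin{equation}\label{eq_K}
\begin{split}
\delta\gtrsim\|u-e^{-|\cdot|^2}\|_2^2&\approx\int_{\sn}\Big(\rho_K^n+1-2\Big(\frac{2\rho_K^2}{1+\rho_K^2}\Big)^{\frac n2}\Big)\d\sigma\\
&\ge\int_{\sn}\big(\rho_K^{n/2}-1\big)^2\d\sigma .
\end{split}
\end{equation}

Finally, we replace $K$ by $\B$. The functions $\rho_K^{n-\alpha}$ and $1$ have norm one in $L^q(\sigma)$ for $q=n/(n-\alpha)$, and the last integral in \eqref{eq_K} is their squared $H_q$ distance. The function $n\omega_n\rho_{\hls(f,g)}^\alpha/\gamma$ has norm $\cA(f,g)/\gamma\le1$ in $L^{q'}(\sigma)$. By \eqref{eq_polar} and Lemma \ref{lem_holder}(a), $\df(f,g,k_0)\lesssim\delta$, as required. \qed

\subsection{Proof of Theorem \ref{thm_main}}
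The lower bound follows from Theorem \ref{thm_comp} and Lemma \ref{lem_euclid}, since $H_p$ is $\sln$ invariant and $h_1\circ\phi^{-1}\in\cM$ for $h_1\in\cM_0$ and $\phi\in\sln$.

For the upper bound, let $h_1\in\cM$. There is a centered ellipsoid $K$ of volume $\omega_n$ such that $\df(h_1,h_1,k)=0$ for $k=\|\cdot\|_K^{\alpha-n}$. By \eqref{eq_replace},
\[
1-\cA(f,g)/\gamma\le\df(f,g,k)\lesssim H_p(f,h_1)^2+H_p(g,h_1)^2 .
\]
This proves the theorem, and \eqref{eq_BE} follows by Lemma \ref{lem_holder}(c) and homogeneity. \qed

\section{Stability of the Weak Young Inequality}\label{sec_weak}

From now on, $p=r=2n/(n+\alpha)$. The optimal kernel for $\cW$ need not be homogeneous, so information at one scale no longer suffices. We use the weights
\[
v_j=2^{-j(n+\alpha)},\qquad w_j=\sum_{i=0}^j2^{-i\alpha-jn}4^{i-j}=v_j\sum_{l=0}^j2^{l(\alpha-2)} .
\]
We have $v_{j+1}\le v_j/2$ and $w_{j+1}\le2^{-n-2}(1+2^{2-\alpha})w_j\le\frac58w_j$. So Lemma \ref{lem_chain} applies to both sequences.

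\begin{lemma}\label{lem_convert}
For radius functions $a$ and $b$,
\[
\|h(a)-h(b)\|_p^p\lesssim\sum_{j\ge0}\big(v_j\,d_j(a,b)^2\big)^{p/2}.
\]
\end{lemma}

\begin{proof}
For $0\le s\le t$, choose $j$ with $2^j\le1+s<2^{j+1}$. Then
\[
h(s)-h(t)\lesssim v_j\min\{1,(t^2-s^2)/4^j\}\lesssim v_j\big(E_j(s)^2-E_j(t)^2\big).
\]
Hence $|h(a)-h(b)|^p\lesssim\sum_jv_j^p\,|E_j(a)^2-E_j(b)^2|^p$ pointwise. By H\"older's inequality,
\[
\|E_j(a)^2-E_j(b)^2\|_p\le\|E_j(a)-E_j(b)\|_2\,\|E_j(a)+E_j(b)\|_{2n/\alpha}\lesssim v_j^{-1/2}d_j(a,b),
\]
and the lemma follows.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{thm_weak}}
Let $f,g$ be regular, let $a,b,c$ be the radius functions of $f$, $g$, and $f^-*g$, and set $k=k_0(c)$. Then $T(f,g,k)=\cW(f,g)$. It suffices to prove \eqref{eq_weak} for every $\delta\le1$ with $\delta>\df(f,g,k)$.

By the Riesz rearrangement inequality, $\df(f^\star,g^\star,k_0)<\delta$. Lemma \ref{lem_euclid} gives $h_1\in\cM_0$ with $H_p(f^\star,h_1)^2+H_p(g^\star,h_1)^2\lesssim\delta$. We may replace $h_1$ by $h_1^\star$ and, after a dilation of $f$ and $g$, by $h$. Thus
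\begin{equation}\label{eq_prof}
H_p(f,h(a))^2+H_p(g,h(b))^2\lesssim\delta,
\end{equation}
and \eqref{eq_replace} gives $D(h,h,k_0)\lesssim\delta$.

For $m=n\pm\alpha$, we have $\sum_{j\ge0}2^{-jm}|E_j'(t)|\lesssim t(1+t)^{-m-2}$. Therefore
\[
h\succeq\kappa\sum_{j\ge0}2^{-j(n+\alpha)}E_j,\qquad k_0\succeq\kappa\sum_{j\ge0}2^{-j(n-\alpha)}E_j .
\]
We insert partial sums into $D$, expand, and discard non-negative terms. With $\eps_{ij}=2^{-(i+j)n}D(E_i,E_j,E_j)$, this yields
\begin{equation}\label{eq_scales}
\sum_{0\le i\le j}2^{-i\alpha-jn}\eps_{ij}\lesssim\delta .
\end{equation}

The terms with $i=j$ and Lemma \ref{lem_equal} give $\sum_jv_j\zeta_j(a)^2\lesssim\delta$. By Lemma \ref{lem_chain}, there is $A\in\san$ with $\sum_jv_jd_j(a,|A|)^2\lesssim\delta$. Composing $a$ and $b$ with an element of $\san$, and $c$ with its linear part, does not change $D$. So we may assume that
\begin{equation}\label{eq_first}
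\sum_{j\ge0}v_j\,d_j(a,|\cdot|)^2\lesssim\delta .
\end{equation}

Now we use all terms of \eqref{eq_scales}. Let $\beta_j=\inf_{x_0}d_j(b,|\cdot-x_0|)$. By Lemma \ref{lem_unequal}, \eqref{eq_scales}, and \eqref{eq_first},
\[
\sum_{j\ge0}w_j\beta_j^2\lesssim\sum_{0\le i\le j}2^{-i\alpha-jn}\big(\eps_{ij}+d_{i+1}(a,|\cdot|)^2\big)\lesssim\delta .
\]
Choose $x_2$ with $d_0(b,|\cdot-x_2|)^2\lesssim\delta$. Since $\zeta_j(b)\le\beta_j$, Lemma \ref{lem_chain} gives
\begin{equation}\label{eq_second}
\sum_{j\ge0}w_j\,d_j(b,|\cdot-x_2|)^2\lesssim\delta .
\end{equation}
As $w_j\ge v_j$, the function $b$ satisfies \eqref{eq_first} after a common translation of $a$ and $b$. We repeat the last step for the triple $(b,a,c^-)$ and obtain $x_1$ such that \eqref{eq_second} holds with $a$ and $x_1$ in place of $b$ and $x_2$.

We split the sum in Lemma \ref{lem_convert} at $j=N$. H\"older's inequality and \eqref{eq_second} for $j<N$, and the bound $d_j\lesssim1$ for $j\ge N$, give
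\[
\|h(b)-h(\cdot-x_2)\|_p^2\lesssim\delta\Big(\sum_{j<N}\Big(\frac{v_j}{w_j}\Big)^{\frac n\alpha}\Big)^{\frac\alpha n}+v_N ,
\]
and the same holds for $a$ and $x_1$. If $\alpha\ge2$, then $v_j/w_j\le1/(j+1)$. Since $n/\alpha>1$, we can let $N\to\infty$. If $\alpha<2$, we use $v_j\le w_j$ and take $N=\lceil\log_2(e/\delta)\rceil$. In both cases, \eqref{eq_weak} follows from \eqref{eq_prof} and Lemma \ref{lem_holder}(c). \qed

\section{Optimality of the Remainder Terms}\label{sec_sharp}

Our examples agree with $h$ on the unit ball. For such functions, the distance to $\cM$ is easy to estimate.

\begin{lemma}\label{lem_dist}
If $g\in L^p(\R^n)$ and $g=h$ on $\B$, then $\|g-h\|_p\lesssim\inf_{h_1\in\cM}\|g-h_1\|_p$.
\end{lemma}

\begin{proof}
Let $h_1\in\cM$ and $\eta=\|h_1-h\|_{L^p(\B)}\le\|g-h_1\|_p$. It is enough to show that $\|h_1-h\|_p\lesssim\eta$, and we may assume that $\eta$ is small. By Chebyshev's inequality, $|h_1-h|\lesssim\eta$ on a subset of $\B$ of measure at least $\omega_n/2$. On this set, the quadratic polynomials $\Pi=h^{-2/(n+\alpha)}$ and $\Pi_1=h_1^{-2/(n+\alpha)}$ differ by at most $C\eta$. By the Remez inequality \cite{BG}, the coefficients of a quadratic polynomial are bounded by $C$ times its supremum on any such set. So $|\Pi_1-\Pi|\lesssim\eta\,\Pi$ on $\R^n$, which gives $|h_1-h|\lesssim\eta\,h$.
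\end{proof}

Take a bounded, non-zero $\chi$ that vanishes on $\B$ and has $\int h^p\chi=0$, and let $g=h(1+\eps\chi)^{1/p}$. For small $\eps>0$, Theorem \ref{thm_main} and Lemma \ref{lem_dist} give
\[
\gamma-\cW(g,g)\le\gamma-\cA(g,g)\lesssim\eps^2\lesssim\inf_{h_1\in\cM}\|g-h_1\|_p^2 .
\]
This proves that the power in \eqref{eq_BE} is optimal, and that \eqref{eq_weak} is optimal for $\alpha\ge2$.

\subsection{Optimality in Theorem \ref{thm_weak} for $\alpha<2$}
We deform the level sets of $h$ and $k_0$ in the same way on $N$ annuli. Let $\Omega=\{1<|x|<2\}$. Choose radius functions $a_\theta$, $0\le\theta\le\theta_0$, that are smooth in $(\theta,x)$ for $x\ne0$, agree with $|\cdot|$ outside a fixed compact subset of $\Omega$, map $\Omega$ into $(1,2)$, and satisfy $a_0=|\cdot|$ and $\partial_\theta a_\theta|_{\theta=0}\not\equiv0$.

For $n\ge2$, take $a_\theta(x)=|\Psi_\theta x|$, where $\Psi_\theta$ is the flow of the divergence-free field $(\partial_2\chi,-\partial_1\chi,0,\dots,0)$. Here $\chi\in C_c^\infty(\Omega)$ is even and not invariant under the rotations of the first two coordinates. These functions $a_\theta$ are even. For $n=1$, define $a_\theta$ for small $\theta$ by $\{a_\theta<t\}=(-t,t)+\theta\chi(t)$ with non-zero $\chi\in C_c^\infty((1,2))$.

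Fix a small $\theta_0>0$. For $1\le j\le N$, let
\[
R_j=4^j,\qquad\eps=\theta_0R_N^{-\frac{n+\alpha}2},\qquad\theta_j=\eps R_j^{\frac{n+\alpha}2}.
\]
Define a radius function by $a(x)=R_ja_{\theta_j}(x/R_j)$ on $R_j\Omega$ and $a(x)=|x|$ elsewhere. Write $g=h(a)=h+u$ and $k=k_0(a)=k_0+m$. Then $u=\sum u_j$ and $m=\sum m_j$ with $u_j,m_j\in C_c^\infty(R_j\Omega)$, and
\begin{equation}\label{eq_sizes}
|u_j|\lesssim\theta_jR_j^{-n-\alpha},\qquad|m_j|+R_j^2|\nabla^2m_j|\lesssim\theta_jR_j^{\alpha-n},\qquad\|u_j\|_p\approx\eps .
\end{equation}
By Lemma \ref{lem_dist},
\begin{equation}\label{eq_far}
\inf_{h_1\in\cM}\|g-h_1\|_p^2\gtrsim N^{\frac2p}\eps^2=N^{1+\frac\alpha n}\eps^2 .
\end{equation}
We claim that
\begin{equation}\label{eq_claim}
\gamma-T(g^-,g,k)\lesssim N\eps^2 .
\end{equation}

Let $\Lambda=\|h\|_1$, $P=h*k_0-\Lambda k_0$, and $Q=h*h-2\Lambda h$. Since $a$ is a radius function, $\int(uk_0+mh+um)=\int gk-\int hk_0=0$. Expanding $T(g^-,g,k)=\int k\,(g*g)$ and subtracting $2\Lambda$ times this identity, we obtain
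\begin{equation}\label{eq_expand}
T(g^-,g,k)-\gamma=2\int uP+\int mQ+2\int u\,(h*m-\Lambda m)+\int k\,(u*u).
\end{equation}
If $|F|+R^2|\nabla^2F|\le M$ on $\R^n$, then, because $h$ is even and $\alpha<2$,
\begin{equation}\label{eq_smooth}
|h*F-\Lambda F|\lesssim M\int_{\R^n}|y|^{-n-\alpha}\min\{1,|y|^2/R^2\}\d y\lesssim MR^{-\alpha}.
\end{equation}

We begin with the first two terms in \eqref{eq_expand}. The function $h*k_0=\gamma h^{p-1}$ is a multiple of $(1+t^2)^{(\alpha-n)/2}$. Its value at $0$ is $\Lambda$, by the substitution $y\mapsto y/|y|^2$. Hence $|P'(t)|\lesssim t^{\alpha-n-3}\le t^{-n-1}$ for $t\ge1$.

For $t\ge1$, let $\tilde h$ be the product of $h$ and a smooth cutoff that vanishes on $\frac t4\B$ and equals $1$ outside $\frac t3\B$, so that $|\nabla^l\tilde h|\lesssim t^{-n-\alpha-l}$ for $l\le3$ and $\|\tilde h\|_1\lesssim t^{-\alpha}$. Near the sphere of radius $t$, we have $(h-\tilde h)*(h-\tilde h)=0$, and therefore
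\[
\nabla Q=2(h*\nabla\tilde h-\Lambda\nabla\tilde h)-\tilde h*\nabla\tilde h .
\]
By \eqref{eq_smooth}, $|Q'(t)|\lesssim t^{-n-2\alpha-1}$.

Choose a function $Z$ with $Z'(h(t))=P(t)$ for $R_j\le t\le2R_j$. Then $|Z''(h)|=|P'/h'|\lesssim R_j^\alpha$. The functions $g$ and $h$ have the same distribution on $R_j\Omega$, so $Z(g)-Z(h)$ has integral zero there. Taylor's formula and \eqref{eq_sizes} give
\[
\Big|\int u_jP\Big|\lesssim R_j^\alpha\int u_j^2\lesssim\eps^2 .
\]
The same argument with $k_0$ and $Q$, where $|Q'/k_0'|\lesssim R_j^{-3\alpha}$, gives $|\int m_jQ|\lesssim R_j^{-3\alpha}\int m_j^2\lesssim\eps^2$.

For the last two terms in \eqref{eq_expand}, note that $\|u_i\|_1\lesssim\eps R_i^{(n-\alpha)/2}$ and $\|m_j\|_1\lesssim\eps R_j^{(n+3\alpha)/2}$. By \eqref{eq_smooth}, $|\int u_j(h*m_j-\Lambda m_j)|\lesssim\|u_j\|_1\theta_jR_j^{-n}\lesssim\eps^2$. For $i\ne j$, the supports of $u_i$ and $m_j$ have distance at least $\frac12\max\{R_i,R_j\}$, so
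\[
\Big|\int u_i\,(h*m_j-\Lambda m_j)\Big|\lesssim\frac{\|u_i\|_1\|m_j\|_1}{\max\{R_i,R_j\}^{n+\alpha}}\lesssim\eps^2\,2^{-(n-\alpha)|i-j|}.
\]
Finally, $k\lesssim k_0$, and hence, for $i\le j$,
\[
\Big|\int k\,(u_i*u_j)\Big|\lesssim\|u_i\|_1\,\big\|k_0*|u_j|\big\|_\infty\lesssim\|u_i\|_1\theta_jR_j^{-n}\lesssim\eps^2\,2^{-(n-\alpha)(j-i)}.
\]
Summing over $i$ and $j$ proves \eqref{eq_claim}.

Thus the pair $(g^-,g)$ has deficit $\delta\lesssim N\eps^2$, which tends to $0$ as $N\to\infty$. The function $t\,(\log(e/t))^{\alpha/n}$ is increasing on $(0,1]$, and $\log(e/\eps)\approx N$. So, for large $N$,
\[
\delta\,\big(\log(e/\delta)\big)^{\frac\alpha n}\lesssim N^{1+\frac\alpha n}\eps^2\lesssim\inf_{h_1\in\cM}\|g-h_1\|_p^2
\]
by \eqref{eq_far}. We have $\delta>0$ by \eqref{eq_weak} and \eqref{eq_far}, and $g^-=g$ for $n\ge2$. This completes the proof of Theorem \ref{thm_weak}. \qed

\end{document}
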